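\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\setminus}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\realmap}{\mathfrak{r}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Embp}{\mathrm{Emb}_\partial}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\evrel}{\mathsf{ev}^{\mathsf{rel}}}
\DeclareMathOperator{\tofib}{tofib}
\DeclareMathOperator{\hofib}{hofib}
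\DeclareMathOperator{\intr}{int}
\DeclareMathOperator*{\holim}{holim}

\title{Knotted families from graphs of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kosanovi\'c's theorem that grasper surgery realises the lowest homotopy group of every layer of the Taylor tower for embeddings of an arc or a circle into a manifold of dimension $d\geq4$. The families are graphs of iterated commutators of loops, and they are detected by sliding the leaves of the grasper along the knot. The proof includes the computation of these homotopy groups, and does not use the convergence of the tower.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact smooth $d$-manifold, possibly with boundary, and let $C=\D^1$ or $C=\Sp^1$. Fix a neat embedding $\uu\colon C\hra M$. It is the basepoint of the space $\Embp(C,M)$ of neat embeddings with the same boundary condition.

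For $d=3$ one can modify $\uu$ by tying three of its subarcs into the Borromean rings. This is the Gusarov--Habiro clasper surgery of degree two, which turns the unknot into a trefoil. The Borromean rings are the closure of a pure braid. Two strands of the braid are straight, and the third is the graph of a loop in a twice punctured disk, namely the commutator of the two meridians. In this description no work is needed to make the commutator embedded, since the graph of any smooth loop is an embedded arc.

For $d\geq4$ meridians are $(d-2)$-spheres and commutators become Samelson products. Kosanovi\'c~\cite{K-families} turned these into families of embeddings, by an operation she calls \emph{grasper surgery}, and computed their classes in the Taylor tower of Goodwillie and Weiss. In this paper we use the braid description to give a short proof of her theorem.

\subsection{The main result}
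Let $\ev_n\colon\Embp(C,M)\to T_n(C,M)$ be the map to the $n$-th stage of the Taylor tower, for which we use the punctured knots model (Section~\ref{sec:tower}). The map $\ev_{n+1}$ induces
\[
 \evrel_{n+1}\colon\pi_k\big(T_n(C,M),\Embp(C,M)\big)\to\pi_k\big(T_n(C,M),T_{n+1}(C,M)\big).
\]
Let $\Lie_{\pi_1M}(n)$ be the group generated by rooted binary trees with $n$ leaves decorated by $\pi_1M$, modulo antisymmetry and the Jacobi relation. There is an explicit isomorphism
\begin{equation}\label{eq:Lie}
 \pi_{n(d-3)+1}\big(T_n(C,M),T_{n+1}(C,M)\big)\cong\Lie_{\pi_1M}(n),
\end{equation}
found in~\cite{K-gropes}, which we reprove in Section~\ref{subsec:layers}.

\begin{thm}[Kosanovi\'c~\cite{K-families}]\label{thm:main}
Let $C=\D^1$ or $\Sp^1$, let $M$ be a compact smooth manifold of dimension $d\geq4$, and let $n\geq1$. Grasper surgery of degree $n$ gives an explicit homomorphism
\[
 \realmap_n\colon\Lie_{\pi_1M}(n)\to\pi_{n(d-3)+1}\big(T_n(C,M),\Embp(C,M)\big)
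\]
with $\evrel_{n+1}\circ\realmap_n=\mathrm{Id}$ under the identification~\eqref{eq:Lie}.
\end{thm}

A grasper is a $d$-ball in $M$ that meets $\uu$ in $n+1$ arcs. The surgery replaces one of them by a family of arcs linking the other $n$ according to a tree.

The proof in~\cite{K-families} builds this family from annuli, by iterated plumbings, embedded commutators and auxiliary isotopies. It detects the family by comparing $2^n$ ``reflections'' of it with those of a Samelson product, and it deduces the relations in $\Lie_{\pi_1M}(n)$ from the Convergence Theorem of Goodwillie, Klein and Weiss~\cite{GW,GK}. Here the family is the graph of one formula,~\eqref{eq:bracket}, and the relations are inherited from a loop space. A second formula,~\eqref{eq:slide}, detects it. Apart from elementary homotopy theory and general position, we use only the isotopy extension theorem and the Hilton--Milnor theorem. Arcs and circles are treated together.

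\begin{rem}
The detection result, Theorem~\ref{thm:detect}, holds for every grasper and for every multi-family of arcs in it whose underlying loops form the right Samelson product. In particular it covers the plumbed families of~\cite[\S\S5--6]{K-families}, once the two model balls are identified. If one does invoke the Convergence Theorem, then $\evrel_{n+1}$ is injective in the degree above. It follows that $\realmap_n$ is an isomorphism of abelian groups that depends on no choices.
\end{rem}

\begin{rem}\label{rem:circle}
For $C=\Sp^1$ our tower is that of the based circle. It fibres over the unit tangent bundle of $M$ with fibre $T_n(\D^1,M\sm\D^d)$, compatibly with the corresponding fibration of embedding spaces. This is the property of the tower on which~\cite[\S8.3]{K-families} relies, and it determines the groups in Theorem~\ref{thm:main}.

It should not be confused with Weiss's tower for the unbased circle, for which~\eqref{eq:Lie} fails. Indeed, for $M=\D^d$ with $d$ even, the description of the second layer in~\cite[\S9]{Weiss} identifies $\pi_{d-2}(T_1,T_2)$ with $H^2_c(\text{open M\"obius band};\Z)=\Z/2$, whereas $\Lie_{\{1\}}(1)=\Z$.
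\end{rem}

\subsection{Related work}

\subsubsection*{Graspers}
Graspers, their multi-families and Theorem~\ref{thm:main} come from~\cite{K-families}; see~\cite{K-survey} for a recent survey. The idea that a Samelson product of meridians suspends to a Samelson product of $(d-1)$-spheres is also from there, and our sliding of leaves is an ambient version of the dragging used in~\cite{K-gropes,K-families}. Extensions of Samelson products to total homotopy fibres are studied in~\cite{K-Lie}, and related commutator maps appear in Johnson's work~\cite{Johnson}.

\subsubsection*{Layers}
Goodwillie and Weiss~\cite[\S5]{GW} first applied the Hilton--Milnor theorem to the layers of this tower. Our proof of~\eqref{eq:Lie} has the same three steps as the one in~\cite{K-gropes}. It is shorter because it uses cubes of inclusions in place of cubes with coherent left homotopy inverses.

\subsubsection*{Braids}
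For $d=3$, Stanford~\cite{Stanford} modified knots by inserting pure braid commutators. In higher dimensions graphing maps were studied by Budney~\cite{Budney}. Komendarczyk, Koytcheff and Voli\'c~\cite{KKV} showed that graphs of Whitehead products without repeated letters give nontrivial families of string links. Koytcheff~\cite{Koytcheff} obtained a generator of $\pi_{2(d-3)}\Embp(\D^1,\D^d)$ by joining the strands of such a graph, and detected it by configuration space integrals.

\section{Overview and an example}

\subsection{Outline of the proof}
Choose consecutive intervals $J_0,J_1,\dots,J_{n+1}$ on $\uu$, and let $W_i$ be the gap between $J_i$ and $J_{i+1}$. Only $J_0$ is ever reembedded.

\textbf{Step 1.} In Section~\ref{sec:realmap} we write down the Samelson product of $n$ meridians in a punctured $(d-1)$-ball, with compatible nullhomotopies across the punctures. Taking graphs and mapping into $M$ by a grasper defines $\realmap_n$. The $i$-th nullhomotopy then passes through $J_i$.

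\textbf{Step 2.} In Section~\ref{sec:tower} we see that $\evrel_{n+1}$ amounts to letting arcs cross $J_{n+1}$ as well. The generators in~\eqref{eq:Lie} are families of arcs whose underlying loops are Samelson products of the spheres $\Sp_i$ that surround the gaps $W_i$.

\textbf{Step 3.} In Section~\ref{sec:proof} we slide the $i$-th leaf of the grasper from $J_i$ over $W_i$ into $J_{i+1}$, independently for all $i$. This extends the grasper family to such a generator.

\subsection{Degree one}
For $n=1$ the arc $J_0$ swings around a meridian sphere of $J_1$, and the family is contracted across the meridian ball. If we first slide the meridian into $J_2$, we get a second contraction. Together they sweep out two meridian balls and the cylinder between them, that is, the sphere $\Sp_1$. In higher degrees the same thing happens at each leaf.

\section{Preliminaries}

\subsection{Notation}
We may assume that $M$ is connected. Put $\pi=\pi_1M$, $I=[0,1]$ and $\ul{n}=\{1,\dots,n\}$. Let $N$ be the interior of $M$, with one point of $\uu$ removed if $C=\Sp^1$. We identify $\uu^{-1}(N)$ with $\R$. Then in both cases $\uu\colon\R\hra N$ is a proper embedding and $\pi_1N=\pi$. We orient its normal bundle, and identify subsets of $\R$ with their images in $N$. Let
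\[
 J_i=[2i,2i+1],\qquad W_i=[2i+1,2i+2],
\]
and write $J_S$ and $W_S$ for the unions over $i\in S$.

The arc $J_0=I$ serves as a basepoint: for an open set $X\subseteq N$ containing it, $\Omega X$ denotes the loop space of $X/J_0\simeq X$. Thus an arc in $X$ with ends on $J_0$ has an \emph{underlying loop}, and that of $\uu|_{J_0}$ is constant. A path from $J_0$ to a tubular neighbourhood of $\uu$ has a \emph{class} in $\pi$, obtained by returning along $\uu$.

\subsection{Punctured knots}
For a finite union $P\subseteq\R$ of compact intervals let $E(P)=\Embp(C\sm\intr P,M)$, with no condition at the new endpoints. Restriction maps between these spaces are fibrations, by isotopy extension~\cite{Palais}. If $P$ is disjoint from $J_0$, let
\[
 A(P)=\text{the fibre of }E(P)\to E(P\cup J_0)\text{ over }\uu.
\]
This is the space of embeddings $J_0\hra N$ that agree with $\uu$ to infinite order at the endpoints, and meet $\R\sm J_0$ only in $\intr P$. So $P\subseteq P'$ implies $A(P)\subseteq A(P')$.

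Suppose that each component of $P'$ contains exactly one component of $P$. Then $E(P)\to E(P')$ is a homotopy equivalence, with inverse given by reparametrisation. The same holds after adding $J_0$, so $A(P)\subseteq A(P')$ is a weak equivalence. We call this \emph{enlarging a puncture}.

\subsection{Cubes}
The total homotopy fibre of a cube $(X_S)_{S\subseteq\ul{n}}$ of based spaces is the homotopy fibre of $X_\emptyset\to\holim_{S\neq\emptyset}X_S$. It preserves weak equivalences and can be computed as an iterated homotopy fibre, in any order~\cite[\S5.5]{MV}. When the maps of the cube are inclusions,
\[
 \tofib X_\bullet=\big\{f\colon I^n\to X_{\ul{n}}\;\big|\; f(t)\in X_{\{i\,:\,t_i>0\}},\text{ and }f(t)=*\text{ if some }t_i=1\big\}.
\]

Let $K=I\wedge\Sp^{d-3}$ be the reduced cone, with $I$ based at $1$, and write its points as $v=(t,\tau)$. A based map $\Sp^{n(d-3)}\to\tofib X_\bullet$ is then the same as a based map
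\[
 f\colon K^{\wedge n}\to X_{\ul{n}}\quad\text{with}\quad f(v_1,\dots,v_n)\in X_{\{i\,:\,t_i>0\}}.
\]
We call $f$ a \emph{multi-family} in $X_\bullet$. Its \emph{boundary} is the map $\Sp^{n(d-3)}\to X_\emptyset$ obtained by setting all $t_i=0$.

\subsection{Trees and Samelson products}
A \emph{tree} is a bracketed word in distinct letters, its \emph{leaves}. So it is either a single letter or a bracket $[\Gamma',\Gamma'']$ of trees with disjoint sets of leaves $S'$ and $S''$. The group $\Lie(n)$ is generated by the trees with leaves $\ul{n}$, modulo antisymmetry and the Jacobi relation. We put $\Lie_\pi(n)=\Lie(n)\otimes\Z[\pi^n]$ and write $\Gamma^g=\Gamma\otimes g$ for $g=(g_1,\dots,g_n)$.

Given based maps $x_i\colon\Sp^k\to\Omega X$ with $k\geq1$ and a tree $\Gamma$ with leaves $S$, the Samelson product $\Gamma(x_i)\colon(\Sp^k)^{\wedge S}\to\Omega X$ is defined inductively. For the letter $i$ it is $x_i$. For $[\Gamma',\Gamma'']$ it is the unique homotopy class whose pullback to $(\Sp^k)^{\wedge S'}\times(\Sp^k)^{\wedge S''}$ is the pointwise commutator of $\Gamma'(x_i)$ and $\Gamma''(x_i)$. We always order the smash factors by their labels. This absorbs the Koszul signs in the identities of~\cite[\S X.5]{Whitehead}, so $\Gamma\mapsto\Gamma(x_i)$ defines a homomorphism $\Lie(n)\to\pi_{nk}\Omega X$.

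The Hilton--Milnor theorem~\cite[\S XI.6]{Whitehead} says that for connected CW complexes $Y_i$, Samelson products induce an isomorphism
\[
 \bigoplus_w\pi_*\Omega\Sigma Y^{\wedge w}\xrightarrow{\ \cong\ }\pi_*\Omega(\Sigma Y_1\vee\dots\vee\Sigma Y_n).
\]
Here $w$ runs through a Hall basis of the free Lie ring on $\ul{n}$, and $Y^{\wedge w}$ has one smash factor $Y_i$ for each occurrence of $i$ in $w$. We need the following standard consequence; cf.~\cite{Gray,K-gropes}.

\begin{lem}\label{lem:HM}
For a connected CW complex $X$ and $k\geq1$ consider the cube
\[
 V_S=X\vee\bigvee_{i\in\ul{n}\sm S}\Sp^{k+1}\vee\bigvee_{i\in S}\D^{k+2}.
\]
Let $x_i^h\colon\Sp^k\to\Omega V_\emptyset$ be adjoint to the $i$-th sphere, based using $h\in\pi_1X$. Then the map $\pi_{nk}\tofib\Omega V_\bullet\to\pi_{nk}\Omega V_\emptyset$ is injective, and $\Gamma^g\mapsto\Gamma(x_i^{g_i})$ is an isomorphism from $\Lie_{\pi_1X}(n)$ onto its image.
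\end{lem}
\begin{proof}
Collapse the disks. In each direction the cube is then a map of $(n-1)$-cubes with a section, so the long exact sequences split. By induction on $n$, this identifies $\pi_{nk}\tofib\Omega V_\bullet$ with the intersection of the kernels on $\pi_{nk}\Omega V_\emptyset$ of the $n$ maps that collapse one sphere.

Pulling back the path fibration shows that the homotopy fibre of the retraction $V_\emptyset\to X$ is $\bigvee_i\Sigma Y_i$ with $Y_i=\Sp^k\wedge(\Omega X)_+$, compatibly with the collapses. So the intersection can be computed in $\pi_{nk}\Omega\bigvee_i\Sigma Y_i$, where it consists of the Hilton--Milnor summands whose words contain every letter. If $w$ has length $l$, then $Y^{\wedge w}$ is $(lk-1)$-connected. Hence only the words containing each letter exactly once contribute, and these form a basis of $\Lie(n)$. By the Hurewicz theorem each such $w$ contributes $H_{nk}(Y_1\wedge\dots\wedge Y_n)=\Z[(\pi_1X)^n]$, with basis the products $w(x_i^{g_i})$.
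\end{proof}

\section{The realisation map}\label{sec:realmap}

\subsection{The model ball}
Let $B\subseteq\R^{d-1}$ be a closed round ball with basepoint $0\in\partial B$. Choose points $p_1,\dots,p_n\in\intr B$ on distinct rays from $0$. Let $B_i\subseteq B$ be the convex hull of $0$ and a small ball around $p_i$, so that $B_i\cap B_j=\{0\}$ for $i\neq j$. The \emph{model ball} is $\ball=I\times B$, with the \emph{root} $a_0=I\times0$ and the \emph{leaves} $a_i=I\times p_i$.

For $S\subseteq\ul{n}$ let $\ball_S$ be the complement in $\ball$ of the leaves $a_i$ with $i\notin S$. Let $\Arc_S$ be the space of embeddings $I\hra\ball_S$ that agree with $a_0$ to infinite order at the endpoints. As with $J_0$, we collapse $a_0$ when forming $\Omega\ball_S$. The inclusion of $\bigvee_iB_i$ into $B=0\times B$ shows that $\ball_\bullet$ is equivalent to the cube of Lemma~\ref{lem:HM}, with $X$ a point and $k=d-3$.

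\subsection{Multi-families of arcs}
A \emph{smooth loop} will mean a smooth map $I\to B$ that vanishes to infinite order at the endpoints. Such loops carry the $C^\infty$-topology. Choose families of smooth loops
\[
 m_i\colon\Sp^{d-3}\to\Omega(B_i\sm p_i)
\]
whose adjoints have winding number $+1$ around $p_i$, with $m_i(\tau)=0$ for $\tau$ near the basepoint. These are the \emph{meridians}. Also fix a smooth map $(\xi,\eta)\colon I\to\partial(I^2)$ that runs once anticlockwise around the square, starting and ending at $(0,0)$ and pausing at each corner.

For a tree $\Gamma$ with leaves $S$ we define a family of smooth loops $\gamma_\Gamma\colon K^{\wedge S}\to\Omega B$ that is zero near the basepoint. For a single letter let
\[
 \gamma_i(t,\tau)=\max(1-2t,0)\cdot m_i(\tau).
\]
For $\Gamma=[\Gamma',\Gamma'']$ choose a continuous function $\e'\colon K^{\wedge S'}\to I$ that is $0$ near the basepoint and $1$ wherever $\gamma_{\Gamma'}\neq0$. Choose $\e''$ likewise, and put
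\begin{equation}\label{eq:bracket}
 \gamma_\Gamma(v',v'')(\theta)=\gamma_{\Gamma'}(v')\big(\e\xi(\theta)\big)+\gamma_{\Gamma''}(v'')\big(\e\eta(\theta)\big),\qquad \e=\e'(v')\e''(v''),
\end{equation}
using addition in $\R^{d-1}$. If $\e=1$, this is the commutator of the two loops. If $\e<1$, one summand vanishes identically. If $\e=0$, both do, so $\gamma_\Gamma$ is defined on the smash product and is zero near its basepoint. We record two consequences.
\begin{itemize}
\item[(P1)] The loop $\gamma_\Gamma(v)$ lies in the union of the loops $\gamma_i(v_i)\subseteq B_i$, $i\in S$. In particular, it misses $p_i$ when $t_i=0$.
\item[(P2)] Raising $\e$ linearly to $1$ gives a based homotopy, on $K^{\wedge S'}\times K^{\wedge S''}$, from $\gamma_\Gamma$ to the pointwise commutator of $\gamma_{\Gamma'}$ and $\gamma_{\Gamma''}$. It runs within the union of the loops $\gamma_{\Gamma'}(v')$ and $\gamma_{\Gamma''}(v'')$.
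\end{itemize}

\begin{defn}
Let $\Gamma$ be a tree with leaves $\ul{n}$. A multi-family in $\Arc_\bullet$ has \emph{type} $\Gamma$ if the underlying loops of its boundary represent $\Gamma(m_i)\in\pi_{n(d-3)}\Omega\ball_\emptyset$.
\end{defn}

\begin{prop}\label{prop:graphs}
The graphs
\[
 \mu_\Gamma(v)(\theta)=\big(\theta,\gamma_\Gamma(v)(\theta)\big)
\]
form a multi-family of type $\Gamma$, and $\Gamma\mapsto[\mu_\Gamma]$ defines a homomorphism $\Lie(n)\to\pi_{n(d-3)}\tofib\Arc_\bullet$.
\end{prop}
\begin{proof}
By (P1), $\gamma_\Gamma$ is a multi-family in the cube of spaces of smooth loops in $B\sm\{p_i:i\notin S\}$. By smooth approximation this cube is weakly equivalent to $\Omega\ball_\bullet$. By (P2) and induction, the boundary of $\gamma_\Gamma$ represents $\Gamma(m_i)$. The injectivity in Lemma~\ref{lem:HM} now shows that the classes $[\gamma_\Gamma]$ satisfy the relations of $\Lie(n)$. Taking graphs is a map of cubes, so the $[\mu_\Gamma]$ satisfy them too. Finally, scaling the first coordinate to $0$ deforms the underlying loop of a graph to the original loop.
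\end{proof}

\subsection{Graspers and knotted families}

\begin{defn}[Grasper]
A \emph{grasper} of degree $n$ is an embedding $G\colon\ball\hra N$ with $G\circ a_0=\uu|_{J_0}$ and $G(a_i)\subseteq\intr J_i$ for $i\in\ul{n}$, which meets $\uu$ nowhere else. Along each leaf, it is required to take the orientation of $B$ to the normal orientation of $\uu$. Its \emph{decoration} $g\in\pi^n$ consists of the classes of the paths $G(0\times[0,p_i])$.
\end{defn}

This is the notion of~\cite[\S4.1]{K-families}, with slightly longer intervals $J_i$ and with orientations made explicit. Every $g$ occurs as a decoration. To see this, thicken $J_0$ and a subarc of each $J_i$ to disjoint balls, with $J_0$ on the boundary of its ball. Join the zeroth ball to the $i$-th by a thin $1$-handle along a path of class $g_i$. By general position the handles can be chosen to miss each other and $\uu$, and the union is a copy of the model ball. A half twist in the $i$-th handle corrects the orientation at $a_i$ if necessary.

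\begin{defn}[Grasper surgery]
Composition with a grasper $G$ is a map of cubes $\Arc_S\to A(J_S)$. \emph{Surgery of type $\Gamma$ along $G$} is the multi-family $G\circ\mu_\Gamma$. Its boundary is the $\Sp^{n(d-3)}$-family of knots obtained from $\uu$ by replacing $J_0$ with the arcs $G\circ\mu_\Gamma(v)$ at $t=0$.
\end{defn}

\begin{prop}\label{prop:realmap}
Choose a grasper $G_g$ with decoration $g$ for each $g\in\pi^n$. Then there is a homomorphism
\[
 \realmap_n\colon\Lie_\pi(n)\to\pi_{n(d-3)}\tofib A(J_\bullet),\qquad\Gamma^g\mapsto[G_g\circ\mu_\Gamma].
\]
\end{prop}
\begin{proof}
Proposition~\ref{prop:graphs} defines $\realmap_n$ on each summand $\Lie(n)\otimes g$. This suffices when $n(d-3)\geq2$, as the target is then abelian.

For $n=1$ and $d=4$ we check that the classes given by two graspers $G,G'$ commute. Fix $\theta_0\in(0,1)$. By reparametrising the loops and making $B_1$ thinner, we can deform $\mu_\Gamma$ so that it moves only a short piece of $a_0$, within any given neighbourhood of the segment $\theta_0\times[0,p_1]$. Choose such segments for $G$ and $G'$ whose images have distinct endpoints. After a small isotopy of $G'$ supported away from $\uu$, these images are disjoint. The two surgeries can now be performed together, with the same $t$ and independent $\tau,\tau'\in\Sp^1$. This gives a torus in $\tofib A(J_\bullet)$ whose two circles are the given classes.
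\end{proof}

\section{The Taylor tower}\label{sec:tower}

\subsection{The relative groups}
The punctured knots model of the tower (see~\cite[\S5]{GW} and~\cite[Ch.~10]{MV}) is
\[
 T_n(C,M)=\holim_{\emptyset\neq S\subseteq\{0,\dots,n\}}E(J_S),
\]
with $\ev_n$ given by restriction. The reduced model used in~\cite{K-families} comes from it by taking fibres in the direction of $J_0$, as we do next. Put
\[
 F_{n+1}=\tofib_{S\subseteq\ul{n}}A(J_S\cup J_{n+1}).
\]

\begin{lem}\label{lem:fibres}
The map $\evrel_{n+1}$ in degree $k+1$ is the map $\pi_k\tofib A(J_\bullet)\to\pi_kF_{n+1}$ induced by inclusion.
\end{lem}
\begin{proof}
The homotopy fibre of $\ev_n$ is the total fibre of $E(J_S)$ over $S\subseteq\{0,\dots,n\}$. Sorting subsets by whether they contain $n+1$ exhibits $T_{n+1}$ as the homotopy pullback of
\[
 T_n\longrightarrow\holim_{\emptyset\neq S\subseteq\{0,\dots,n\}}E(J_S\cup J_{n+1})\longleftarrow E(J_{n+1}).
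\]
So the homotopy fibre of $T_{n+1}\to T_n$ is that of the right hand map, which is the total fibre of $E(J_S\cup J_{n+1})$. The map that $\ev_{n+1}$ induces between these total fibres is restriction. Now take fibres in the direction of $J_0$.
\end{proof}

In particular, Proposition~\ref{prop:realmap} defines $\realmap_n$ with the target stated in Theorem~\ref{thm:main}.

\subsection{The layers}\label{subsec:layers}
For $S\subseteq\ul{n}$ let
\[
 Z_S=A(J_{\ul{n+1}}\cup W_S),\qquad N_S=N\sm\big(W_{\ul{n}\sm S}\cup[2n+3,\infty)\big).
\]
Taking underlying loops gives a map of cubes $D\colon Z_\bullet\to\Omega N_\bullet$.

Let $\Sp_i\subseteq N_\emptyset$ be the boundary of a tubular neighbourhood of $W_i$. We regard it as the suspension of a positive meridian of $\uu$, with the suspension coordinate running from $J_{i+1}$ to $J_i$. Joining it to $J_0$ by a path of class $h\in\pi$ and taking the adjoint gives
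\[
 x_i^h\colon\Sp^{d-2}=\Sp^1\wedge\Sp^{d-3}\to\Omega N_\emptyset.
\]
Collecting the $n$ suspension coordinates identifies $(\Sp^{d-2})^{\wedge n}$ with $(I^n/\partial I^n)\wedge\Sp^{n(d-3)}$. Moreover, any map $I^n\to Z_\emptyset$ that sends $\partial I^n$ to the basepoint is a point of $F_{n+1}$. We thus have
\[
 \delta\colon\pi_{n(d-2)}\tofib Z_\bullet\to\pi_{n(d-2)}Z_\emptyset=\pi_{n(d-3)}\Omega^nZ_\emptyset\to\pi_{n(d-3)}F_{n+1}.
\]

\begin{prop}\label{prop:layer}
There are isomorphisms
\[
 \pi_{n(d-3)}F_{n+1}\xleftarrow{\ \delta\ }\pi_{n(d-2)}\tofib Z_\bullet\xrightarrow{\ D\ }\pi_{n(d-2)}\tofib\Omega N_\bullet\longleftarrow\Lie_\pi(n),
\]
where the last one sends $\Gamma^g$ to the unique lift of $\Gamma(x_i^{g_i})\in\pi_{n(d-2)}\Omega N_\emptyset$.
\end{prop}
\begin{proof}
\emph{The first map.} For $0\leq j\leq n$ consider the cube
\[
 X^j_S=A\big(J_S\cup J_{j+1}\cup\dots\cup J_{n+1}\cup W_{S\sm\ul{j}}\big).
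\]
Then $X^0_\bullet=Z_\bullet$ and $\tofib X^n_\bullet=F_{n+1}$. For $j\geq1$ and $S\subseteq\ul{n}\sm\{j\}$ we have
\[
 X^j_S\subseteq X^j_{S\cup\{j\}}=X^{j-1}_S\subseteq X^{j-1}_{S\cup\{j\}}.
\]
The composite enlarges the puncture containing $J_{j+1}$ by $J_j\cup W_j$. No punctures merge, since $W_{j-1}$ is not removed, so the composite is a weak equivalence. Taking total fibres over these $S$ gives spaces $U_0\subseteq U_1\subseteq U_2$ with $U_0\subseteq U_2$ a weak equivalence. By the exact sequence of the triple, the connecting map
\[
 \Omega\tofib X^{j-1}_\bullet=\Omega\hofib(U_1\to U_2)\to\Omega U_1\to\hofib(U_0\to U_1)=\tofib X^j_\bullet
\]
is an isomorphism on homotopy groups. It sets the $j$-th cube coordinate to $0$ and uses the loop coordinate in its place. The composite of these $n$ maps is therefore $\delta$.

\emph{The second map.} Let $N'_S=N_S\sm(-\infty,0]$. Removing a properly embedded ray does not change the homotopy type, so $N'_S\simeq N_S$. Let $L_S$ be the space of embeddings $(-\infty,2]\hra N_S$ that agree with $\uu$ on $(-\infty,0]$. It is weakly contractible, since an arc with a free end can be retracted along itself. Restriction to $W_0=[1,2]$ is a fibration $L_S\to\Emb(W_0,N'_S)$ with fibre $Z_S$. Restriction to $[0,1]$ maps this fibration to the path fibration of $N_S/J_0$. On fibres this is $D$, and on bases it is evaluation at $1$.

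Up to homotopy, this evaluation is the unit tangent bundle of $N_S$. Its fibre $\Sp^{d-1}$ is the same for all $S$, so the cube of fibres has contractible total fibre. Hence the map of bases, and with it $D$, induces isomorphisms on the positive homotopy groups of total fibres.

\emph{The third map.} The manifold $N_{\ul{n}}\simeq N$ is connected and open. Hence $N_\emptyset\simeq N\vee\bigvee_i\Sp_i$, and $N_S$ is obtained by filling in the spheres $\Sp_i$ with $i\in S$. Apply Lemma~\ref{lem:HM} with $X=N$ and $k=d-2$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:fibres} and Proposition~\ref{prop:layer} give the isomorphism~\eqref{eq:Lie}. It is the one of~\cite[Thm.~B]{K-gropes}, recalled in~\cite[\S8.1]{K-families}, with the spheres $\Sp_i$ oriented as above. That isomorphism is composed of a delooping $\chi$, the passage to underlying loops, and the same Samelson products. The maps in the cube used there erase $W_i$, as in $Z_\bullet$, and then apply a rescaling diffeomorphism, which does not affect the total fibre. In each direction, $\chi$ completes a path in $U_1$ to a loop by adding a path in $U_0$, its ``reflection''. The connecting map retracts the added path, so $\chi$ is inverse to $\delta$.
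\end{rem}

\section{Proof of the main result}\label{sec:proof}

By Propositions~\ref{prop:graphs} and~\ref{prop:realmap} and Lemma~\ref{lem:fibres}, Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:detect}
Let $G$ be a grasper with decoration $g$, and let $\mu$ be any multi-family of type $\Gamma$. Then $[G\circ\mu]\in\pi_{n(d-3)}F_{n+1}$ corresponds to $\Gamma^g$ under Proposition~\ref{prop:layer}.
\end{thm}

\subsection{Sliding the leaves}
For $i\in\ul{n}$ choose disjoint compact intervals $Q_i\subseteq\intr(J_i\cup W_i\cup J_{i+1})$ with $G(a_i)\cup W_i\subseteq\intr Q_i$. For each $i$ choose a compactly supported vector field on $N$ that is tangent to $\uu$, positive on $\intr Q_i$, and zero on the rest of $\uu$. We keep the supports so close to the $Q_i$ that they are pairwise disjoint, and that the $i$-th one misses $J_0$ and $G(I\times B_j)$ for $j\neq i$. After multiplying the $i$-th field by a large constant, its flow $\psi^i_s$ carries $G(a_i)$ into $\intr J_{i+1}$ at time $s=1$.

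For $s\in I^n$ let $\psi_s=\psi^1_{s_1}\circ\dots\circ\psi^n_{s_n}$, and define
\begin{equation}\label{eq:slide}
 \Phi(v,s)=\psi_s\circ G\circ\mu(v).
\end{equation}
The diffeomorphisms $\psi_s$ are the identity near $J_0$, so this arc is $\uu|_{J_0}$ whenever some $v_i$ is the basepoint. They also preserve the image of $\uu$, so
\begin{equation}\label{eq:meets}
 \Phi(v,s)\text{ meets }\R\sm J_0\text{ only in the intervals }\psi^i_{s_i}G(a_i)\subseteq Q_i\text{ with }t_i>0.
\end{equation}

Now let each pair $(t_i,s_i)$ run along three sides of the unit square:
\[
 (t_i,s_i)=\begin{cases}
 (-1-z_i,\,1), & z_i\in[-2,-1],\\
 (0,\,-z_i), & z_i\in[-1,0],\\
 (z_i,\,0), & z_i\in[0,1].
 \end{cases}
\]
At both ends of $[-2,1]$ we have $t_i=1$. So $(z_i,\tau_i)$ is a point of $\Sp^1\wedge\Sp^{d-3}=\Sp^{d-2}$, and $\Phi$ restricts to a based map $\varphi$ on $(\Sp^{d-2})^{\wedge n}$. In~\eqref{eq:meets} the $i$-th interval now occurs only for $z_i>0$, when it lies in $\intr J_i$, and for $z_i<-1$, when it lies in $\intr J_{i+1}$. We have thus defined
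\[
 \varphi\colon(\Sp^{d-2})^{\wedge n}\to Z_\emptyset,
\]
and for $i\in\ul{n}$ we know that
\begin{equation}\label{eq:meets-J}
 \varphi(z,\tau)\text{ meets }J_i\text{ only if }z_i>0,\text{ or if }i\geq2\text{ and }z_{i-1}<-1.
\end{equation}

The map $\varphi$ lifts to a map $\widetilde\varphi$ into $\tofib Z_\bullet$: at the point $r\in I^n$ of the cube, replace each $t_i$ in~\eqref{eq:slide} by $\max(t_i,r_i)$. Indeed, the resulting arc is $\uu|_{J_0}$ if some $r_i=1$, and by~\eqref{eq:meets} it lies in $Z_{\{i\,:\,r_i>0\}}$.

By Proposition~\ref{prop:layer}, Theorem~\ref{thm:detect} follows from the next two lemmas.

\subsection{Identifying the class}

\begin{lem}
We have $\delta[\widetilde\varphi]=[G\circ\mu]$ in $\pi_{n(d-3)}F_{n+1}$.
\end{lem}
\begin{proof}
For $b\in[-2,0]^n$ restrict $\varphi$ to the box $z\in\prod_i[b_i,1]$, and rescale the box to $I^n$. For $b=(0,\dots,0)$ this gives $G\circ\mu$, and for $b=(-2,\dots,-2)$ it represents $\delta[\widetilde\varphi]$. In general it gives a based map $\Sp^{n(d-3)}\to F_{n+1}$, provided that for each $i$ the arcs on the face $z_i=b_i$ miss $J_i$.

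Lower $b_n$ from $0$ to $-2$, then $b_{n-1}$, and so on. At each moment $b=(0,\dots,0,b_j,-2,\dots,-2)$ for some $j$. For $i>j$ the arcs on the $i$-th face equal $\uu|_{J_0}$. For $i\leq j$ they miss $J_i$ by~\eqref{eq:meets-J}, because $z_i\leq0$ and $z_{i-1}\geq0$ there. So this is a homotopy of maps into $F_{n+1}$.
\end{proof}

\begin{lem}
We have $[D\varphi]=\Gamma(x_i^{g_i})$ in $\pi_{n(d-2)}\Omega N_\emptyset$.
\end{lem}
\begin{proof}
Formula~\eqref{eq:slide} applies to any multi-family in $\Omega\ball_\bullet$, and to homotopies of such, and produces maps $(\Sp^{d-2})^{\wedge n}\to\Omega N_\emptyset$. The underlying loops of $\mu$ form a multi-family whose boundary is homotopic to that of $\gamma_\Gamma$. By Lemma~\ref{lem:HM} the two multi-families are homotopic. Therefore $D\varphi$ is homotopic to
\[
 y_\Gamma(z,\tau)=\psi_s\circ G\circ\big(0,\gamma_\Gamma(v)\big).
\]
The flows commute, and $\psi^j$ fixes $G(0\times B_i)$ for $i\neq j$. So by (P1) the same formula defines a map on $(\Sp^{d-2})^{\wedge S}$ for any tree with leaves $S\subseteq\ul{n}$. Applying $\psi_s\circ G$ to the homotopy (P2) deforms $y_{[\Gamma',\Gamma'']}$ to the pointwise commutator of $y_{\Gamma'}$ and $y_{\Gamma''}$. This homotopy is defined on the product of the two spheres, and stays within the union of the loops $y_{\Gamma'}$ and $y_{\Gamma''}$, hence in $N_\emptyset$. By induction, $[y_\Gamma]=\Gamma(y_i)$.

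It remains to see that $y_i\simeq x_i^{g_i}$. Consider
\[
 h\colon B_i\times I\to N,\qquad h(q,s)=\psi^i_s\big(G(0,q)\big).
\]
It takes $0\times I$ to the basepoint, and $Y=(B_i\times I)\sm\big(p_i\times(0,1)\big)$ into $N_\emptyset$. It embeds $p_i\times I$ as an arc of $\uu$ from $\intr J_i$ to $\intr J_{i+1}$, and its derivative along this segment is invertible. So for a small ball $\beta$ around $p_i$ it embeds $\beta\times I$ as a tubular neighbourhood of $W_i$, preserving the normal orientation. In particular it takes $\partial(\beta\times I)\simeq Y$ to $\Sp_i$.

By definition $y_i$ is the image under $h$ of a family of loops in $Y/(0\times I)$. This family consists of a nullhomotopy of $m_i$ in $B_i\times1$, the cylinder $m_i\times I$, and a nullhomotopy of $m_i$ in $B_i\times0$. It is thus the suspension of the positive meridian, with the suspension coordinate running from the end in $J_{i+1}$ to the end in $J_i$. Finally, the sphere $\partial(\beta\times I)$ is joined to the basepoint along $[0,p_i]\times0$, whose image under $h$ has class $g_i$. Hence $y_i\simeq x_i^{g_i}$.
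\end{proof}

This proves Theorem~\ref{thm:detect}, and with it Theorem~\ref{thm:main}, for both the arc and the circle.\qed

\end{document}
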